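\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\IST}{\mathbf{IST}}
\newcommand{\BST}{\mathbf{BST}}
\newcommand{\GB}{\mathbf{GBc}}
\newcommand{\No}{\mathbf{No}}
\newcommand{\IE}{\mathbf{IE}_1}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\dI}{\mathbb I}
\newcommand{\dN}{\mathbb N}
\newcommand{\dR}{\mathbb R}
\newcommand{\s}{{}^*\!}
\newcommand{\ein}{\mathrel{\varepsilon}}
\DeclareMathOperator{\dig}{dig}
\DeclareMathOperator{\ran}{ran}

\title{A canonical nonstandard universe\\ wellorders the standard sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Global Choice is equivalent both to the uniqueness of the
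saturated nonstandard universe and to the existence of a transfer principle
on Conway's surreal numbers. In $\ZFC$, the surreal field has a definable
integer part satisfying Peano arithmetic, or merely bounded existential
induction, if and only if $V=\HOD$.
\end{abstract}

\section*{Introduction}

Robinson's infinitesimals live in an extension of the ordinary mathematical
world. A basic problem in the foundations of nonstandard analysis is how far
this extension is determined by the world which it extends.

Kanovei and Reeken \cite{kr} took the passage from the real to the complex
numbers as the benchmark. Nelson's internal set theory $\IST$ falls short of
it, since some models of $\ZFC$ are not standard parts of models of $\IST$.
The criterion of extendibility given in \cite{kr} involves a truth predicate
and, less expectedly, {\it Global Choice}, that is, a wellordering of the
whole standard universe.\footnote{The necessity argument in the arXiv text
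of \cite{kr} assumes that an internal wellordering wellorders the standard
members of a standard set. This is not automatic: consider the reverse order
on a hyperfinite interval. Nothing below depends on that argument.}

For the bounded version of the theory both requirements disappear. Kanovei
and Shelah \cite{ks} defined, in $\ZFC$ alone, an elementary extension of the
universe which is $\kappa$-saturated for every $\kappa$; see also
\cite{book}. We call such extensions, when they are cofinal, {\it nonstandard
universes}. (See Section~\ref{pre}.)

However the complex field does more than exist. It is unique up to
isomorphism, and it has a simple concrete construction. Keisler \cite{kei}
asked for a foundation which proves the unique existence of the hyperreals.
Under Global Choice a back-and-forth argument makes the nonstandard universe
unique, and Ehrlich \cite[Theorem 20]{ehr} identified the saturated class
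hyperreal field with a concrete object, Conway's field $\No$ of surreal
numbers \cite{con}. Both fields can be defined without Global Choice. So we
ask:

\begin{itemize}
\item{\it what must be true of the standard sets in order that the
nonstandard universe be unique, or that nonstandard analysis can be carried
out on the surreal line?}
\end{itemize}

We work in $\GB$, G\"odel--Bernays class theory with Choice for sets only.
Every model of $\ZFC$, with its parametrically definable classes, is a model
of $\GB$. An {\it integer part\/} of an ordered field $F$ is a subring $Z$
such that every $x\in F$ lies in $[n,n+1)$ for exactly one
$n=\lfloor x\rfloor\in Z$. We say that $Z$ {\it satisfies\/} $\IE$ if its
nonnegative part satisfies induction for bounded existential formulas. This
is a very small fragment of Peano arithmetic.

\begin{theorem}[$\GB$]\label{main}
The following are equivalent:
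\begin{enumerate}
\item[\rm(a)] Global Choice;
\item[\rm(b)] any two nonstandard universes are isomorphic over $V$;
\item[\rm(c)] the real field of some nonstandard universe is isomorphic to
$\No$;
\item[\rm(d)] the real line of some nonstandard universe is order isomorphic
to $\No$;
\item[\rm(e)] $\No$ has an integer part which satisfies $\IE$.
\end{enumerate}
In case {\rm(e)} a wellordering of $V$ is definable from the integer part
without parameters.
\end{theorem}

The implications from (a) are the known results just mentioned. The
implications to (a) are new. Note that in (c), (d) and (e) nothing is assumed
about the way the nonstandard structure was obtained.

\begin{corollary}\label{hod}
In any model of\/ $\ZFC$ the following are equivalent, ``definable'' meaning
definable without parameters:
\begin{enumerate}
\item[\rm(i)] $V=\HOD$;
\item[\rm(ii)] there is a definable map which extends all finitary relations
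on $\dR$ to $\No$, satisfies transfer, and gives the usual surreal sum and
product;
\item[\rm(iii)] for some definable function $S$, the structure
$\langle\No;+,\cdot,<,S\rangle$ is elementarily equivalent to
$\langle\dR;+,\cdot,<,\sin\rangle$;
\item[\rm(iv)] $\No$ has a definable integer part which satisfies $\IE$.
\end{enumerate}
\end{corollary}

There is a familiar obstacle to (ii): the infinite integer
$\lfloor\omega\rfloor$ would give a definable free ultrafilter on $\dN$. That
obstacle concerns a single set, and it vanishes once parameters are allowed.
(See \cite{cef} for other negative results on extending real functions to
$\No$.) Theorem~\ref{main} shows that in general no set parameter helps,
because there are models of $\ZFC$ with no parametrically definable
wellordering \cite{eas}.

The hypothesis (e) is sharp in the usual hierarchy of fragments of
arithmetic. Conway's omnific integers are a definable integer part of $\No$,
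and they satisfy induction for quantifier-free formulas by Shepherdson
\cite{shep}. The same boundary occurs in Tennenbaum's phenomenon:
quantifier-free induction has computable nonstandard models \cite{shep},
while $\IE$ has none \cite{wil}. Similarly (iii) contrasts with the
exponential and the restricted analytic functions, whose explicit extensions
to $\No$ do satisfy transfer \cite{vde}.

The main work lies in the necessity of Global Choice for (d) and (e). A
theorem of Shelah \cite{sh} provides definable sets of wellorderings of
$V_\delta$ in which each member defines all the others. We select one member
by merging them, step by step, into a single equivalence class. At limit
steps arithmetic arranges the classes as convex sets, and the simplest points
of these sets provide new representatives. The argument is local: it also
applies to fields which are sets (Theorem~\ref{loc}).

Two questions remain open. We do not know whether (e) implies Choice for sets
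when the latter is not assumed. Nor do we know whether the result survives if
the integer part is only required to preserve Separation, that is, to be
innocuous in the sense of \cite{kr}.

\section{Nonstandard universes and the surreal line}\label{pre}

{\it Global Choice\/} says that some class wellorders $V$ with all proper
initial segments being sets. A {\it nonstandard universe\/} $\dI$ consists of
a class structure $\langle I;\ein\rangle$ and a class map $x\mapsto\s x$ from
$V$ to $I$, satisfying:

\begin{description}
\item[\it Transfer:] the map is an elementary embedding of
$\langle V;\in\rangle$;\footnote{Given Boundedness, finitely many instances
suffice. It is enough that $I$ be extensional and closed under the G\"odel
operations, and that the map be an embedding which commutes with them and
preserves transitivity. The other instances follow by Reflection, as in
Subsection~\ref{model}.}
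\item[\it Boundedness:] every $a\in I$ satisfies $a\ein\s X$ for some set
$X$;
\item[\it Saturation:] if any finitely many members of a nonempty {\it set\/}
$\mathcal A\subseteq I$ have a common $\ein$-element, then all members of
$\mathcal A$ have one.
\end{description}

With the sets $\s x$ as standard, this is a model of bounded set theory
$\BST$. An isomorphism {\it over\/} $V$ is one which commutes with the two
embeddings.

Only two properties of $\No$ are needed for the necessity, and both concern
its order \cite{con}. First, $\No$ {\it fills all cuts of size\/}
$\le\kappa$, for every $\kappa$: if $L<R$ are subsets of size $\le\kappa$,
possibly empty, then some point lies strictly between them. Second, the
birthday is a {\it simplicity function}. By this we mean a map $\rho$ into
the ordinals such that between any two distinct points with the same value
there is a point with a smaller value. Every nonempty convex class then has a
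unique point of least value, its {\it simplest\/} point.

\section{The necessity}

Let $\Delta$ be the proper class of all cardinals $\delta=\beth_\delta$ of
cofinality $\omega_1$. Note that $|V_\delta|=\delta$ for $\delta\in\Delta$.
This section proves the following local result.

\begin{theorem}\label{loc}
Let $\delta\in\Delta$. Let $F$ be an ordered field, a set or a class, which
fills all cuts of size $\le2^\delta$. Suppose that $\rho$ is a simplicity
function on $F$ and $Z$ is an integer part of $F$ satisfying $\IE$. Then a
bijection from $\delta$ onto $V_\delta$ is definable from $\delta,F,\rho,Z$,
by a fixed formula with no other parameters.
\end{theorem}

Fix such $\delta,F,\rho,Z$, and let $N$ be the nonnegative part of $Z$. A set
is {\it small\/} if its size is at most $2^\delta$. An operation is {\it
canonical\/} if it is defined from $\delta,F,\rho,Z$ by a fixed formula.

\subsection{The codes}\label{codes}

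Consider pairs $\langle R,C\rangle$, where $R\subseteq\delta^2$,
$\langle\delta;R\rangle\cong\langle V_\delta;\in\rangle$, and $C$ is a
cofinal subset of $\delta$ of order type $\omega_1$. Using G\"odel's pairing
of ordinals, we view each such pair as a subset of $\delta$. Let $Y=Y_\delta$
be the set of all these {\it codes}. It is nonempty and small. Each $y\in Y$
determines a bijection $e_y:\delta\to V_\delta$, the Mostowski collapse of
its relation. Thus it suffices to find a canonical element of $Y$.

The next lemma is a form of Shelah's theorem that a wellordering of
$V_\delta$ induces one of $\mathcal P(\delta)$ \cite{sh}. It rests on the
ranks of Galvin and Hajnal \cite{gh}. We give a proof, since uniformity
matters here.

\begin{lemma}\label{coord}
There is a map $d:Y\times Y\to\Ord$, definable from $\delta$, such that
$d(y,\cdot)$ is injective for every $y\in Y$.
\end{lemma}

\begin{proof}
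For unbounded $A\subseteq\omega_1$ and $g,h:\omega_1\to\delta$, let $g<_Ah$
mean that $g(i)<h(i)$ for all sufficiently large $i\in A$. This relation is
wellfounded. Let $\|g\|_A$ be the rank of $g$ in it, and put
$\|g\|=\|g\|_{\omega_1}$. Then $\|g\|\le\|g\|_A$, and $\|g\|_A$ depends only
on $g\restriction A$. Let $J(g)$ be the set of all unbounded $A$ with
$\|g\|_A=\|g\|$.

We claim that if $A,B$ partition $\omega_1$ then one of them is in $J(g)$.
This is clear if one of them is bounded. Otherwise we show, by induction on
$\xi$ and for all $g$, that $\|g\|_A,\|g\|_B\ge\xi$ implies $\|g\|\ge\xi$.
Given $\eta<\xi$, take $h<_Ag$ and $k<_Bg$ with $\|h\|_A,\|k\|_B\ge\eta$. Let
$l$ agree with $h$ on $A$ and with $k$ on $B$. Then $l<_{\omega_1}g$, and
$\|l\|\ge\eta$ by the inductive hypothesis. Hence $\|g\|>\eta$, and the claim
follows.

Now fix $y\in Y$, and let $\langle\delta_i:i<\omega_1\rangle$ enumerate its
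cofinal set increasingly. For $x\subseteq\delta$ put
$g_x(i)=e_y^{-1}(x\cap\delta_i)$. Then the pair
$\langle\|g_x\|,J(g_x)\rangle$ determines $x$. Indeed, suppose that $x\ne x'$
have the same pair. Let $A=\{i:g_x(i)<g_{x'}(i)\}$ and
$B=\omega_1\setminus A$. If $A\in J(g_x)$ then $\|g_x\|_A=\|g_{x'}\|_A$,
although $g_x<_Ag_{x'}$. If $B\in J(g_x)$ we get the symmetric contradiction,
because $g_x(i)\ne g_{x'}(i)$ for all large $i$.

Since $J(g_x)\in V_\delta$, we can let $d(y,x)$ be the G\"odel code of the
pair of ordinals $\|g_x\|$ and $e_y^{-1}(J(g_x))$.
\end{proof}

\subsection{The integers}

If $K\subseteq N$ is nonempty and convex, let $x$ be the simplest point of
$\{x\in F:\lfloor x\rfloor\in K\}$ and put $\sigma(K)=\lfloor x\rfloor$. This
is a canonical element of $K$. We also have:
\begin{equation}\label{sat}
\text{if $L\le R$ are small subsets of $N$, then $L\le z\le R$ for some
$z\in N$.}
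\end{equation}
This is trivial if $L$ is empty or meets $R$. Otherwise take the floor of a
point of $F$ between $L$ and $R$. In particular small subsets of $N$ are
bounded.

An $E_1$ {\it class\/} is one defined in $N$, with parameters, by bounded
existential quantifiers followed by a quantifier-free formula in
$0,1,+,\cdot,<$. Division with remainder is available in $N$, as $Z$ is an
integer part, and the graphs of the quotient and the remainder are $E_1$.
Induction will be used only through the next lemma.

\begin{lemma}\label{ext}
A nonempty $E_1$ class $X\subseteq N$ has a least element. If it is bounded,
it has a greatest element.
\end{lemma}

\begin{proof}
If $a$ bounds $X$, the formula $\exists x\le a\,(x\in X\wedge z\le x)$ holds
for $z=0$ and fails for $z=a+1$. By $\IE$ it holds for some $z$ and fails for
$z+1$, and then $z=\max X$. For the least element, take $a\in X$ and apply
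this to $\{w\le a:a-w\in X\}$.
\end{proof}

\begin{lemma}\label{inj}
There is a canonical injection $n_0:Y\to N$.
\end{lemma}

\begin{proof}
For $y\in Y$ define points $x_y(\eta)\in F$, $\eta\le\delta$, by recursion.
Let $x_y(\eta)$ be the simplest positive point which lies above $x_y(\zeta)$
for all $\zeta\in\eta\cap y$, and below $x_y(\zeta)$ for all
$\zeta\in\eta\setminus y$. By induction these conditions describe a cut, so
the point exists. It depends only on $\eta$ and $y\cap\eta$. If $y,y'$ first
differ at $\eta$, then $x_y(\delta)$ and $x_{y'}(\delta)$ are on opposite
sides of $x_y(\eta)=x_{y'}(\eta)$. Use $\sigma$ to choose $a\in N$ greater
than all the numbers $|x_y(\delta)-x_{y'}(\delta)|^{-1}$, $y\ne y'$, and put
$n_0(y)=\lfloor a\,x_y(\delta)\rfloor$.
\end{proof}

\subsection{The powers}

We need positional notation with a base $b\in N$. If $N$ satisfies Peano
arithmetic, the class $\Pi$ below can be taken to be
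$\{b^j:1\le j\le a\}$ with $a=\sigma(N\setminus\omega)$. In $\IE$ we obtain
it from a Pell equation, following ideas of J.~Robinson \cite{rob} and Kaye
\cite{kaye}.

\begin{lemma}\label{pow}
Given $b\ge2$ in $N$, one can canonically find an $E_1$ class $\Pi$ of
positive elements of $N$, with a greatest element $P$, such that
\begin{enumerate}
\item[\rm(A)] $b^k\in\Pi$ for $1\le k<\omega$;
\item[\rm(B)] if $p<p'$ are in $\Pi$ then $pb$ divides $p'$;
\item[\rm(C)] if $p\in\Pi$ and $p<P$ then $pb\in\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use $\sigma$ to choose $t\in N$ above all $b^k$, $k<\omega$. Then
$m=tb-b^2-1$ is also above all $b^k$. A {\it solution\/} is a pair $(u,v)$ in
$N$ with
\[
u<v\qquad\text{and}\qquad u^2+v^2=tuv+1 .
\]
It is determined by $v$, since two different values of $u$ would have the sum
$tv$. Its {\it successor\/} $(v,tv-u)$ is again a solution. Let $w_j$,
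$j<\omega$, be the iterated successors of $w_0=(0,1)$, the only solution with
$u=0$.

If $(u,v)$ is a solution with $u>0$, then $u'=tu-v$ satisfies $vu'=u^2-1$, so
$0\le u'<u$. Thus $(u,v)$ is the successor of the solution $(u',u)$, and
$v>(t-1)u$. By induction on $k<\omega$, every solution with $v\le(t-1)^k$ is
some $w_j$. Since also $t\le(t-1)^2$, the $w_j$ are exactly the solutions
whose second term lies in
\[
D=\{z\in N:z\le(t-1)^k\text{ for some }k<\omega\}.
\]
The class $D$ is a bounded initial segment of $N$, closed under adding $1$.

Let $r(u,v)$ be the remainder of $bv-u$ modulo $m$. As $tb-1\equiv b^2$,
\[
r(v,tv-u)\equiv(tb-1)v-bu\equiv b\cdot r(u,v)\pmod m .
\]
Hence $r(w_j)=b^{j+1}$. Call $z\in N$ {\it good\/} if all solutions $(u,v)$
and $(u',v')$ with $v,v'\le z$ satisfy:
\begin{itemize}
\item $0<b\cdot r(u,v)<m$;
\item if $v<v'$, then $tv-u\le v'$ and $b\cdot r(u,v)$ divides $r(u',v')$.
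\end{itemize}
Every $z\in D$ is good, and the numbers which are not good form an $E_1$
class. If this class is nonempty let $z+1$ be its least element; otherwise
let $z=\sigma(N\setminus D)$. In both cases $z$ is good and lies above $D$.

Let $\Pi$ consist of the values $r(u,v)$ at solutions with $v\le z$. It is a
bounded $E_1$ class, so it has a greatest element $P$. Clearly (A) holds.
Since $z$ is good, $r(u,v)$ increases with $v$, and (B) holds. If
$p=r(u,v)<P$ then there is a solution with $v<v'\le z$, whence $tv-u\le z$.
As $bp<m$, the congruence gives $bp=r(v,tv-u)\in\Pi$.
\end{proof}

\subsection{The limits}

The next lemma replaces a limit along an ultrafilter, and requires no choice
of an ultrafilter. Using cuts to continue increasing sequences of codes is a
device known from Pabion's theorem \cite{pab} on saturated models of
arithmetic.

\begin{lemma}\label{lim}
Let $\alpha$ be a small limit ordinal. To every sequence of maps
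$n_\beta:Y\to N$, $\beta<\alpha$, one can canonically assign a map $n:Y\to N$
with the following property. If $\varphi$ is a quantifier-free formula in $<$
and $=$, and $\varphi(n_\beta(y_1),n_\beta(y_2),n_\beta(y_3))$ holds for all
large $\beta<\alpha$, then $\varphi(n(y_1),n(y_2),n(y_3))$ holds.
\end{lemma}

\begin{proof}
Use $\sigma$ to choose $b\ge2$ above all values $n_\beta(y)$, and take $\Pi$
and $P$ from Lemma~\ref{pow}. Call $p\in\Pi$ {\it low\/} if $pb^k\le P$ for
all $k<\omega$. Then $b$ is low, and if $p$ is low so is $pb$.

Every $p\in\Pi$ divides $P$. So the fibres of $c\mapsto\lfloor cp/P\rfloor$
divide the interval $[0,P)$ of $N$ into intervals of length $P/p$, which we
call {\it $p$-blocks}. Let $\dig_p(c)$ be the remainder of
$\lfloor cp/P\rfloor$ modulo $b$. If $p\le p'$ are in $\Pi$, every $p'$-block
$B$ lies within a $p$-block, so $\dig_p$ has a constant value $\dig_p(B)$ on
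it. If $p$ is low and $v<b$, every $p$-block contains exactly one $pb$-block
$B$ with $\dig_{pb}(B)=v$.

A {\it promise\/} is a tuple $\langle\gamma,\varphi,y_1,y_2,y_3\rangle$ such
that $\gamma<\alpha$ and $\varphi(n_\xi(y_1),n_\xi(y_2),n_\xi(y_3))$ holds
whenever $\gamma\le\xi<\alpha$. The set of promises is small. For
$\beta\le\alpha$ we define low elements $p_\beta$, strictly increasing with
$\beta$, and $p_\beta$-blocks $B_\beta(y)$, decreasing with $\beta$. We
require, for every promise with $\gamma<\beta$, that
\begin{equation}\label{keep}
\varphi\bigl(\dig_pB_\beta(y_1),\dig_pB_\beta(y_2),\dig_pB_\beta(y_3)\bigr)
\quad\text{for all $p\in\Pi\cap(p_\gamma,p_\beta]$.}
\end{equation}

{\it Step\/} $0$. Let $p_0=b$, and let $B_0(y)$ be the $b$-block containing
$0$.

{\it Step\/} $\beta+1$. Let $p_{\beta+1}=p_\beta b$. Let $B_{\beta+1}(y)$ be
the $p_{\beta+1}$-block inside $B_\beta(y)$ whose digit at $p_{\beta+1}$ is
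$n_\beta(y)$. By (B) this is the only new position, so (\ref{keep}) is
preserved.

{\it Limit step\/} $\beta$. The class $\bigcap_{\xi<\beta}B_\xi(y)$ is
convex, and nonempty by (\ref{sat}). Let $c(y)$ be its element chosen by
$\sigma$. For each promise with $\gamma<\beta$, consider the $E_1$ class of
all $p\in\Pi$ above $p_\gamma$ at which
$\varphi(\dig_pc(y_1),\dig_pc(y_2),\dig_pc(y_3))$ fails. If it is nonempty,
it has a least element $q$. By (\ref{keep}) at earlier steps, $q>p_\xi$ for
all $\xi<\beta$.

Let $R$ consist of all the resulting numbers $q-1$, together with
$\lfloor P/b^k\rfloor$ for $k<\omega$. Then $R$ is small, and $p_\xi\le R$
for all $\xi<\beta$. By (\ref{sat}) we can use $\sigma$ to choose $z$ with
$p_\xi\le z\le R$ for all $\xi<\beta$. Put $p_\beta=\max(\Pi\cap[0,z])$,
using Lemma~\ref{ext}. It is low, exceeds every $p_\xi$, and is less than
every $q$. Let $B_\beta(y)$ be the $p_\beta$-block containing $c(y)$. It lies
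inside every earlier $B_\xi(y)$, and (\ref{keep}) holds.

Finally put $n(y)=\dig_{p_\alpha}B_\alpha(y)$. The required property is
(\ref{keep}) for $\beta=\alpha$ and $p=p_\alpha$.
\end{proof}

\subsection{Increasing sequence of equivalence relations}

\begin{proposition}\label{sel}
The set $Y$ has a canonical element.
\end{proposition}

\begin{proof}
By a canonical recursion we define idempotent maps $s_\beta:Y\to Y$ and
injections $n_\beta:Y\to N$. Write $y\sim_\beta y'$ if
$s_\beta(y)=s_\beta(y')$. Thus $s_\beta$ picks a representative in each
$\sim_\beta$-class. Let $<_\beta$ be the order on $Y$ induced by $n_\beta$.
We maintain:
\begin{enumerate}
\item[(I)] if $\gamma<\beta$ then ${\sim_\gamma}\subsetneq{\sim_\beta}$;
\item[(II)] if $\gamma\le\beta$ then every $\sim_\gamma$-class is convex in
$<_\beta$.
\end{enumerate}
The recursion stops as soon as $s_\beta$ is constant.

{\it Step\/} $0$. Let $s_0$ be the identity, and take $n_0$ from
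Lemma~\ref{inj}.

{\it Step\/} $\beta+1$. The set $T=\ran s_\beta$ contains two different
subsets of $\delta$. So there is a lexicographically least pair of ordinals
$\langle\xi,\eta\rangle$ for which some $y,y'\in T$ satisfy
\begin{equation}\label{arrow}
d(y,y')=\xi\qquad\text{and}\qquad\eta\in y'\setminus y .
\end{equation}
Define $f:T\to T$ by $f(y)=y'$ if $y'\in T$ satisfies (\ref{arrow}), and
$f(y)=y$ if there is no such $y'$. By Lemma~\ref{coord} this is well defined.
The map $f$ fixes every element containing $\eta$, so it is idempotent. It
moves some element, so it is not injective. Put $s_{\beta+1}=f\circ s_\beta$.
This is idempotent and satisfies (I).

Use $\sigma$ to choose $a\in N$ above the range of $n_\beta$, and put
\[
n_{\beta+1}(y)=a\cdot n_0(s_{\beta+1}(y))+n_\beta(y).
\]
This map is injective. Each $\sim_{\beta+1}$-class is convex in
$<_{\beta+1}$, and on each of them $<_{\beta+1}$ agrees with $<_\beta$. Hence
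(II) holds.

{\it Limit step\/} $\beta<(2^\delta)^+$. Let $n_\beta$ be the map which
Lemma~\ref{lim} assigns to $\langle n_\gamma:\gamma<\beta\rangle$. The
formula $v_1\ne v_2$ shows that it is injective. Suppose that $\gamma<\beta$,
$y_1\sim_\gamma y_3$ and $y_2\not\sim_\gamma y_1$. Then
$y_1<_\xi y_2<_\xi y_3$ fails whenever $\gamma\le\xi<\beta$, so it fails for
$\xi=\beta$. Thus all $\sim_\gamma$-classes are convex in $<_\beta$. The same
is then true for the classes of ${\sim}=\bigcup_{\gamma<\beta}{\sim_\gamma}$.

It remains to choose a representative in each $\sim$-class $C$. For
$C'\subseteq Y$ let $H(C')$ be the convex hull of $n_\beta[C']$ in $N$, and
put $z=\sigma(H(C))$. Then $n_\beta(y)\le z\le n_\beta(y')$ for some
$y,y'\in C$, and $y\sim_\gamma y'$ for some $\gamma<\beta$. So there is a
least $\gamma<\beta$ such that $z\in H(C')$ for a $\sim_\gamma$-class
$C'\subseteq C$. This $C'$ is unique, because distinct $\sim_\gamma$-classes,
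being convex, have disjoint hulls. Let the value of $s_\beta$ on $C$ be the
value of $s_\gamma$ on $C'$. It belongs to $C$. Hence $s_\beta$ is
idempotent, ${\sim_\beta}={\sim}$, and (I), (II) hold.

By (I) the recursion stops at some $\beta<(2^\delta)^+$, since
$|Y\times Y|\le2^\delta$. The constant value of $s_\beta$ is the required
element.
\end{proof}

If $y$ is this element, then $e_y$ is a canonical bijection from $\delta$
onto $V_\delta$. This proves Theorem~\ref{loc}.

\subsection{The order}\label{order}

Assume (e) of Theorem~\ref{main}, and let $F=\No$ with the birthday function.
Or assume (d), and let $F$ be the real field of the given universe, with its
integers as $Z$ and the birthday function transported along the order
isomorphism. In both cases Theorem~\ref{loc} applies to every
$\delta\in\Delta$, and gives a class sequence of bijections
$e_\delta:\delta\to V_\delta$.

Assign to each set $x$ the pair $\langle\delta,e_\delta^{-1}(x)\rangle$,
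where $\delta\in\Delta$ is least with $x\in V_\delta$. The lexicographic
order of these pairs wellorders $V$, and its proper initial segments are
sets. In case (e) the definition mentions only $Z$. We have proved that (d)
and (e) imply (a), together with the last assertion of Theorem~\ref{main}.

\section{The sufficiency}

The results of this section are known. We recall the construction of Kanovei
and Shelah \cite{ks} because Section~\ref{uniq} depends on its details.

\subsection{The model}\label{model}

A {\it system\/} is a linearly ordered set $A$ together with ultrafilters
$U_a$ on sets $K_a$, $a\in A$. Let $U\,i\,\Phi(i)$ mean that
$\{i:\Phi(i)\}\in U$. Given a set $X$, consider all functions
$f:\prod_{a\in s}K_a\to X$, where $s\subseteq A$ is finite; $s$ is the {\it
support\/} of $f$. Identify $f$ and $g$ if
\[
U_{a_r}i_r\;\dots\;U_{a_1}i_1\;\bigl(f(\mathbf i)=g(\mathbf i)\bigr),
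\]
where $a_1<\dots<a_r$ lists the union of the supports, and each function
ignores coordinates outside its own support. Let $X^{[A]}$ be the quotient.
Relations on $X$ are extended to $X^{[A]}$ in the same way. By \L o\'s's
theorem, the constants embed $X$ elementarily with respect to all relations.

Given a sequence of systems $A_\alpha$, $\alpha\in\Ord$, put $X_0=X$ and
$X_{\alpha+1}=(X_\alpha)^{[A_\alpha]}$, and take direct limits at limit
steps. Inclusions of sets induce embeddings at every step. Let $\dI$ be the
direct limit of the structures $\langle V_\xi;\in\rangle_\alpha$ over all
$\xi$ and $\alpha$, formed by Scott's trick, and let $\s x$ be the image of
$x$. We treat all the embeddings as inclusions. The $\ein$-elements of $\s X$
are then the members of $X_\infty=\bigcup_\alpha X_\alpha$.

\begin{proposition}\label{univ}
If every $A_\alpha$ includes a regular ultrafilter on $\aleph_\alpha$, then
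$\dI$ is a nonstandard universe.
\end{proposition}

\begin{proof}
Boundedness is clear. Given a formula, consider those $\xi$ for which $V_\xi$
reflects it and its subformulas. The structures $(V_\xi)_\infty$ form a chain
with union $\dI$ which is elementary for these formulas, and
$V_\xi\prec(V_\xi)_\infty$. This gives Transfer.

Suppose that any finitely many of $b_j$, $j<\kappa$, have a common
$\ein$-element. Take $\xi$ and $\alpha\ge\kappa$ such that all $b_j$ lie in
$(V_\xi)_\alpha$. By transitivity and elementarity, the common elements can
be found there too. Take $a\in A_\alpha$ and sets $W_j\in U_a$, $j<\kappa$,
such that every $i\in K_a$ belongs to only finitely many $W_j$. Let
$f(i)\in(V_\xi)_\alpha$ be a common $\ein$-element of the $b_j$ with
$i\in W_j$. Then $f$ represents a common $\ein$-element of all $b_j$.
\end{proof}

From now on let $A_\alpha=Y_\delta$, where $\delta$ is the least member of
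$\Delta$ above $\alpha$. Order it lexicographically, as a set of subsets of
$\delta$. For $y\in A_\alpha$ let $U_y$ be the first regular ultrafilter on
$\aleph_\alpha$ in the enumeration $e_y$. The resulting nonstandard universe
$\dI$ is definable without parameters.

\subsection{The isomorphisms}\label{iso}

Assume Global Choice. To prove (b), call a set function $\pi$ between two
nonstandard universes {\it elementary\/} if
\[
\langle\bar a\rangle\ein\s R\iff\langle\pi\bar a\rangle\ein\s R
\]
for all sets $R$ and all finite tuples $\bar a$ from its domain. The tuples
are formed in the respective universes.

Such a $\pi$ extends to any $a\ein\s X$. Indeed, whenever
$\langle\bar a,a\rangle\ein\s R$, form in the second universe the set of all
$x\ein\s X$ with $\langle\pi\bar a,x\rangle\ein\s R$. By Boundedness it is
enough to let $R$ range over the subsets of one large $V_\xi$. Finitely many
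of these conditions combine into one. A single condition is satisfiable, by
the elementarity of $\pi$ applied to the projection of $R\cap(V\times X)$.
Saturation now gives an image for $a$. Going back and forth along the global
wellordering, and always taking the least image, we get an isomorphism over
$V$.

To prove (c), note that the real field of $\dI$ is real closed and, by
Saturation, fills all cuts given by sets. So does $\No$. An isomorphism
between real closed subfields which are sets therefore extends to any further
element of either field. Start with the map $\s r\mapsto r$, $r\in\dR$, and go
back and forth again. This is Ehrlich's theorem \cite{ehr}.

Finally (c) implies (d) trivially, and implies (e) by Transfer.

\begin{proof}[Proof of Corollary~\ref{hod}]
If $V=\HOD$ there is a definable global wellordering. The isomorphism just
constructed is then definable, which gives (ii), and (ii) implies (iii). The
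integers are definable in $\langle\dR;+,\cdot,<,\sin\rangle$ as the quotients
of the zeros of the sine by its least positive zero. The same formula shows
that (iii) implies (iv). By Subsection~\ref{order}, (iv) gives a definable
global wellordering, hence (i).
\end{proof}

\section{The uniqueness}\label{uniq}

It remains to prove that (b) implies (a). Let $\dI$ be the universe defined
at the end of Subsection~\ref{model}. Its natural numbers form the class
$\dN_\infty=\bigcup_\alpha\dN_\alpha$.

\begin{lemma}\label{supp}
There is a definable map which assigns to each
$m\in\dN_{\alpha+1}\setminus\dN_\alpha$ a code $y(m)\in A_\alpha$.
\end{lemma}

\begin{proof}
All functions representing $m$ have nonempty supports. Let $f$ be one whose
support $s$ has the least size, and let $g$ be any other, with support $t$.
Suppose that $\max t<\max s=y$. Then $U_y$ is the outermost quantifier in the
statement that $f$ and $g$ are identified, and $g$ does not depend on the
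coordinate $y$. Fixing a suitable value of this coordinate turns $f$ into a
representative of $m$ with support $s\setminus\{y\}$, a contradiction. Thus
$\max s\le\max t$. So all supports of the least size have the same greatest
element, which we take as $y(m)$.
\end{proof}

Now add to each system $A_\alpha$ a new greatest point, carrying one fixed
free ultrafilter on $\dN$. By Proposition~\ref{univ} this gives a second
nonstandard universe $\dI'$. At step $\alpha$, the identity function on the
new coordinate represents a natural number of $\dI'$ which was not present
before. So $\Ord$ injects into the natural numbers of $\dI'$.

If (b) holds, we obtain an injection $\beta\mapsto m_\beta$ of $\Ord$ into
$\dN_\infty\setminus\dN$. Each $m_\beta$ first appears at a successor step.
These steps are unbounded, because every $\dN_\alpha$ is a set. Hence the
ranges of the enumerations $e_{y(m_\beta)}$ cover $V$. Assign to each set $x$
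the least $\beta$ with $x\in\ran e_{y(m_\beta)}$, followed by the index of
$x$ in that enumeration. The lexicographic order of these pairs witnesses
Global Choice. This completes the proof of Theorem~\ref{main}.\qed

\medskip
Only a bijection between the natural numbers of $\dI$ and $\dI'$ was used. So
if Global Choice fails, two fully saturated nonstandard universes can fail
even to have equally many integers.

\end{document}
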